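\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Commensurators of braid groups]{A short computation of the abstract
commensurators of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leininger and Margalit proved that for $n\geq 4$ the abstract commensurator
of the braid group $B_n$ is $\Mod(S)\ltimes(\Q^\times\ltimes\Q^\infty)$,
where $S$ is the sphere with $n+1$ punctures. We give a short proof by
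letting this group act on the set $\Mod(S)\times\Q$, in which $B_n$ sits.
We also prove the theorem of Korkmaz on which the computation rests, so that
only textbook facts about mapping class groups are assumed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{braid group} $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$
and relations
\[ \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1). \]
For $n\geq3$ the element $z=(\sigma_1\cdots\sigma_{n-1})^n$ generates its
center. Our subject is the isomorphisms between finite index subgroups of
$B_n$.

A \emph{commensuration} of a group $G$ is an isomorphism between two of its
finite index subgroups. Identify two commensurations when they agree on a
subgroup of finite index. Under composition the classes form a group, the
\emph{abstract commensurator} $\Comm(G)$. This group does not change when
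$G$ is replaced by a finite index subgroup.

For a surface $S$, let $\Mod(S)$ be the \emph{extended mapping class group},
in which homeomorphisms may reverse orientation. Let $\Q^\infty$ be the
rational vector space of countably infinite dimension. We give a new proof
of the following result of Leininger and Margalit \cite{lm}.

\begin{main}
If $n\geq4$ and $S$ is the sphere with $n+1$ punctures, then
\[ \Comm(B_n)\cong\Mod(S)\ltimes(\Q^\times\ltimes\Q^\infty). \]
\end{main}

As in \cite{lm}, we get the same answer for two familiar subgroups of finite
index.

\begin{cor}
For $n\geq4$, the pure braid group on $n$ strands and the Artin group of
type $B_{n-1}$ both have abstract commensurator
$\Mod(S)\ltimes(\Q^\times\ltimes\Q^\infty)$.
\end{cor}

Like the original proof, ours uses the next theorem. Part (a) is due to
Korkmaz \cite{mk}; for part (b) see Charney and Crisp
\cite[Corollary 4]{cc}.

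\begin{thm}\label{rigid}
Let $S$ be a sphere with at least five punctures.
\begin{enumerate}
\item[(a)] Each commensuration of $\Mod(S)$ agrees, on a finite index
subgroup, with conjugation by an element of $\Mod(S)$.
\item[(b)] Only the identity centralizes a finite index subgroup of
$\Mod(S)$.
\end{enumerate}
\end{thm}

Section~\ref{proofsect} deduces the Main Theorem from Theorem~\ref{rigid},
and by itself replaces the argument of \cite{lm}. Section~\ref{rigidsect}
proves Theorem~\ref{rigid}. A reader willing to quote that theorem, as is
done in \cite{lm}, may skip it.

\p{Other braid groups.} The bound on $n$ enters through
Theorem~\ref{rigid}. Part (a) fails for four punctures, where $\Mod(S)$ is
virtually free.

\p{Historical background.} Dyer and Grossman found the automorphisms of
$B_n$ \cite{dg}. Charney and Crisp computed $\Comm(B_n/\langle z\rangle)$
and produced many commensurations of $B_n$ from transvections, which
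multiply each braid by a central element \cite{cc}. Leininger and Margalit
then took $\Comm(B_n)$ apart by means of two split exact sequences. They
identified the last kernel with a direct limit of integral cohomology
groups, and showed that this limit is divisible and of infinite rank. Their
method was later adapted to lattices by Studenmund \cite{st}.

What is new here is the use of canonical representatives. A rational-valued
homomorphism on a finite index subgroup has exactly one homogeneous
extension to the whole group. This turns commensurations, whose domains
vary, into permutations of one fixed set. The semidirect product and the
vector space are then present from the start, and we need no exact
sequences, direct limits or divisibility argument. The extension is the
homogenization familiar from quasimorphisms \cite{dc}. From \cite{lm} we
keep the use of word length to split off the center, and the use of a free
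quotient to get infinite dimension.

Section~\ref{rigidsect} is a short arrangement of known ideas. The passage
to curves is Ivanov's strategy \cite{iv2}. The recognition of the sides of a
curve appears in \cite{mk,fl}, and our test for adjacent arcs is Luo's
pentagon argument \cite[Lemma 4.2]{fl}. Chains of adjacent arcs are used by
Bell and Margalit \cite{bm}. Spreading rigidity from a polygon by
half-twists follows Aramayona and Leininger \cite{al1,al2}.

\p{Outline of proof.} Write $M=\Mod(S)$. We begin by moving to a direct
product.

\emph{Proposition 1}: $B_n$ has finite index in $G=M\times\Z$.

Next we introduce a vector space $V$ of functions $M\to\Q$.

\emph{Proposition 2}: $V\cong\Q^\infty$.

The group $M\ltimes(\Q^\times\ltimes V)$ acts on the set $M\times\Q$ by
\[ (g,t)\mapsto(fgf^{-1},\,ut+\phi(g)), \]
and we restrict these permutations to finite index subgroups of $G$.

\emph{Proposition 3}: $M\ltimes(\Q^\times\ltimes V)\cong\Comm(G)$.

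\section{The proof}\label{proofsect}

Fix $n\geq4$. Let $M=\Mod(S)$, and let $P<M$ be the finite index subgroup of
classes that preserve orientation and fix each puncture. We use three
standard facts \cite[Chapters 4 and 9]{fm}. The group $M$ is finitely
generated. There is a homomorphism $\pi:B_n\to M$ with kernel
$\langle z\rangle$ and finite index image. Filling in all but four punctures
maps $P$ onto the free group $F_2$.

\p{A direct product.} Set $G=M\times\Z$. A subgroup of $G$ has finite index
exactly when it projects to a finite index subgroup of $M$ and meets
$1\times\Z$ nontrivially. It then contains a subgroup $H\times q\Z$, with
$H$ of finite index in $M$ and $q\geq1$.

\begin{prop}\label{embed}
$B_n$ is isomorphic to a finite index subgroup of $G$.
\end{prop}

\begin{proof}
Define $L:B_n\to\Z$ by $L(\sigma_i)=1$. The homomorphism $(\pi,L):B_n\to G$
sends $z$ to $(1,n(n-1))$. So it is injective, and its image has finite
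index.
\end{proof}

\p{Homogeneous functions.} Let $V$ be the set of functions $\phi:M\to\Q$
that restrict to a homomorphism on some finite index subgroup and satisfy
\[ \phi(g^k)=k\phi(g)\qquad\text{for all } g\in M \text{ and } k\geq1. \]
This is a rational vector space under pointwise operations.

\begin{lem}\label{extend}
If $H<M$ has finite index, then each homomorphism $\phi:H\to\Q$ extends to a
unique element of $V$.
\end{lem}

\begin{proof}
Choose $N\geq1$ so that $g^N\in H$ for all $g\in M$. The only candidate is
$g\mapsto\phi(g^N)/N$. It agrees with $\phi$ on $H$, and it lies in $V$
because $\phi((g^k)^N)=k\phi(g^N)$.
\end{proof}

\begin{prop}\label{dim}
$V\cong\Q^\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{extend}, an element of $V$ is specified by a finite generating
set of a finite index subgroup together with its values on that set. So $V$
is countable. For each $k\geq2$, a subgroup of index $k-1$ in $F_2$ is free
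of rank $k$, so its preimage in $P$ maps onto $\Z^k$. The $k$ coordinates of
this map extend to linearly independent elements of $V$.
\end{proof}

\p{The action.} For $f\in M$ and $\phi\in V$, define $\phi^f\in V$ by
$\phi^f(g)=\phi(fgf^{-1})$. This action of $M$ on $V$ commutes with the
scalar action of $\Q^\times$, so we can form
\[ A=(M\times\Q^\times)\ltimes V=M\ltimes(\Q^\times\ltimes V). \]
Concretely, $A$ consists of the triples
$(f,u,\phi)\in M\times\Q^\times\times V$, with product
\[ (f,u,\phi)(f',u',\phi')=(ff',\,uu',\,u\phi'+\phi^{f'}). \]
This is the rule by which the permutations
\begin{equation}\label{action}
(g,t)\mapsto(fgf^{-1},\,ut+\phi(g))
\end{equation}
of the set $M\times\Q$ compose. Thus $A$ acts on $M\times\Q$.

\begin{prop}\label{iso}
Restricting the permutations \eqref{action} to finite index subgroups of $G$
gives an isomorphism $A\to\Comm(G)$.
\end{prop}

\begin{proof}
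\emph{The map is defined.} Let $(f,u,\phi)\in A$, and let $H<M$ be a finite
index subgroup on which $\phi$ is a homomorphism. As $\phi(H)$ is finitely
generated, its image in $\Q/\Z$ is finite, and we may shrink $H$ so that
$\phi(H)\subset\Z$. Choose $q\geq1$ with $uq\in\Z$. On $H\times q\Z$,
formula \eqref{action} is an injective homomorphism into $G$. Its image
projects onto $fHf^{-1}$ and contains $(1,uq)$, so it has finite index. The
class of this commensuration does not depend on $H$ or $q$. Since both group
laws are composition, we obtain a homomorphism $A\to\Comm(G)$.

\emph{It is injective.} Suppose that \eqref{action} is the identity on some
$H\times q\Z$. Then $u=1$, the element $f$ centralizes $H$, and $\phi$
vanishes on $H$. So $f=1$ by Theorem~\ref{rigid}(b), and $\phi=0$ by
Lemma~\ref{extend}.

\emph{It is surjective.} Represent a class in $\Comm(G)$ by
$\Phi:H\times q\Z\to\De$, and let $H'$ be the projection of $\De$ to $M$.
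Since $\Phi(1,q)$ is central in $\De$, its first coordinate centralizes
$H'$, and so is trivial. Hence $\Phi(1,q)=(1,uq)$ for some $u\in\Q^\times$,
and
\[ \Phi(h,t)=(\psi(h),\,ut+\phi(h)) \]
for homomorphisms $\psi:H\to H'$ and $\phi:H\to\Z$, with $\psi$ onto. If
$\psi(h)=1$, then $\Phi(h,0)$ is central in $\De$, so $h$ is central in $H$,
so $h=1$. Thus $\psi$ is a commensuration of $M$. By
Theorem~\ref{rigid}(a), after shrinking $H$ it is conjugation by some
$f\in M$. Extending $\phi$ by Lemma~\ref{extend} exhibits $\Phi$ as a
restriction of \eqref{action}.
\end{proof}

Propositions \ref{embed}, \ref{dim} and \ref{iso} together are the Main
Theorem.

\section{The rigidity theorem}\label{rigidsect}

We now prove Theorem~\ref{rigid}. Let $m=n+1\geq5$ be the number of
punctures.

\p{Curves and arcs.} A \emph{curve} is an isotopy class of simple closed
curves with at least two punctures on each side. Two curves \emph{cross} if
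their geometric intersection number is positive, and are \emph{disjoint} if
they are distinct and do not cross. An \emph{automorphism} is a permutation
of the set of curves that preserves crossing in both directions.

An \emph{arc} is an isotopy class of simple arcs joining two distinct
punctures. We identify an arc with the curve that bounds its regular
neighborhood. Two arcs are disjoint as curves exactly when they can be drawn
disjointly, endpoints included. They are \emph{adjacent} if they can be
drawn to meet only in one common endpoint. Note that a curve crosses every
arc whose endpoints it separates. We fix a complete hyperbolic metric of
finite area on $S$; geodesic representatives then put all curves and arcs in
pairwise minimal position.

The first fact below is elementary \cite[Chapter 3]{fm}. Here $T_c$ is the
Dehn twist about $c$.

\begin{fact}\label{twist}
Let $k\neq0$. An element of $P$ commutes with $T_c^k$ if and only if it
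fixes $c$, and $T_c^k$ fixes a curve $e$ if and only if $e$ does not cross
$c$. Twists about two disjoint curves generate $\Z^2$.
\end{fact}

\begin{fact}\label{nt}
If $g\in P$ has infinite order, then its centralizer in $P$ is virtually
cyclic or fixes a curve.
\end{fact}

Indeed, by the Nielsen--Thurston classification, either $g$ is
pseudo-Anosov, and has virtually cyclic centralizer \cite{iv1}, or $g$ has a
nonempty canonical reduction system, which its centralizer preserves
\cite{blm}. Disjoint curves partition the punctures differently, so an
element of $P$ preserving this system fixes each curve in it.

\p{Stabilizers.} Let $\Ga<P$ have finite index, and let $\Ga_c$ be the
stabilizer in $\Ga$ of a curve $c$. Then
\begin{equation}\label{stab}
\Ga_c\subset\Ga_e\quad\Longrightarrow\quad c=e.
\end{equation}
For if $c\neq e$, then some curve $d$ crosses $e$ but not $c$: take $c$
itself if it crosses $e$, and otherwise an arc that misses $c$ and whose
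endpoints are separated by $e$. A power of $T_d$ then lies in $\Ga_c$ but
not in $\Ga_e$.

\begin{lem}\label{induce}
For each isomorphism $\Phi:\Ga\to\De$ between finite index subgroups of $P$,
there is an automorphism $\alpha$ with $\alpha(g(c))=\Phi(g)(\alpha(c))$ for
all $g\in\Ga$ and all curves $c$.
\end{lem}

\begin{proof}
Choose $N\geq1$ so that $\tau_c=T_c^N$ lies in $\Ga\cap\De$ for every $c$.
By Fact~\ref{twist}, $\Ga_c$ is the centralizer of $\tau_c$ in $\Ga$, and it
contains $\Z^2$ because $m\geq5$. Fact~\ref{nt}, applied to $\Phi(\tau_c)$,
gives a curve $d$ with $\Phi(\Ga_c)\subset\De_d$. In the same way
$\Phi^{-1}(\De_d)\subset\Ga_e$ for some $e$. By \eqref{stab} we have $e=c$,
so $\Phi(\Ga_c)=\De_d$, and this determines $d$. Set $\alpha(c)=d$. The same
construction for $\Phi^{-1}$ gives an inverse to $\alpha$, and the stated
formula follows from $\Ga_{g(c)}=g\Ga_cg^{-1}$.

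Suppose that $\alpha(c)$ and $\alpha(e)$ do not cross. Then
$\tau_{\alpha(e)}$ lies in $\De_{\alpha(c)}=\Phi(\Ga_c)$, so it commutes
with $\Phi(\tau_c)$. Therefore $\Phi(\tau_c)$ lies in
$\De_{\alpha(e)}=\Phi(\Ga_e)$. This says that $\tau_c$ fixes $e$, so $c$ and
$e$ do not cross. The converse holds by symmetry.
\end{proof}

\p{Adjacency.} The next step is to describe arcs and their adjacency in
terms of crossing alone.

\begin{lem}\label{adjacent}
Every automorphism $\alpha$ takes arcs to arcs, and adjacent arcs to
adjacent arcs.
\end{lem}

\begin{proof}
Consider the curves disjoint from a curve $c$. Two on opposite sides of $c$
never cross. Two disjoint ones on the same side are both crossed by a third
on that side, namely an arc whose endpoints they both separate. So lying on
the same side of $c$ is the equivalence relation generated by crossing.
Moreover, the largest number of disjoint curves inside a side with $k$
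punctures is $k-2$. Hence $\alpha$ takes the curves inside a side of $c$
with $k\geq3$ punctures onto those inside a side of $\alpha(c)$ with $k$
punctures. The case $k=m-2$ shows that $\alpha$ preserves arcs.

By the case $k=3$, it remains to check that distinct arcs $a$ and $b$ are
adjacent exactly when the following holds.
\begin{quote}
Some curve $c$ has a side $D$ with three punctures that contains $a$ and
$b$, and there are curves $x$ and $y$ crossing $c$ such that none of the
pairs $(a,x)$, $(x,y)$, $(y,b)$ cross.
\end{quote}
If $a$ and $b$ are adjacent, we may assume that the punctures are the points
$1,\dots,m$ of the Riemann sphere, with $a=[2,3]$ and $b=[3,4]$. Let $D$ be
a neighborhood of $[2,4]$, and take $x=[4,5]$ and $y=[1,2]$.

For the converse, represent all five curves by closed geodesics. A component
$\xi$ of $x\cap D$ cuts $D$ into two disks, each containing a puncture.
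Since $a$ misses $\xi$, it is the unique arc in the disk that has two
punctures. A component $\eta$ of $y\cap D$ determines $b$ in the same way.
As $a\neq b$ and $x$ does not cross $y$, the segments $\xi$ and $\eta$ are
disjoint and not parallel. So they cut $D$ into a row of three disks with
one puncture each. The arcs $a$ and $b$ join the middle puncture to the two
outer ones, one across $\eta$ and the other across $\xi$. They are therefore
adjacent.
\end{proof}

\p{Polygons.} A \emph{polygon} is a sequence of arcs $(a_i)_{i\in\Z/m\Z}$,
its \emph{edges}, in which consecutive arcs are adjacent and all other pairs
are disjoint. The geodesic edges form a circle through all the punctures,
which divides the sphere into two hemispheres. So $M$ acts transitively on
polygons. We use the standard fact that the half-twists about the edges of a
polygon generate the orientation preserving subgroup $M^+$ of $M$
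\cite[Chapter 9]{fm}.

Label the punctures so that $a_i$ joins $v_i$ to $v_{i+1}$. The
\emph{diagonals} $d_i^+$ and $d_i^-$ are the arcs from $v_{i-1}$ to
$v_{i+1}$ in the two hemispheres. They are the only arcs adjacent to
$a_{i-2},a_{i-1},a_i,a_{i+1}$ and disjoint from the other edges, since such
an arc lies in one hemisphere and must have these endpoints. By
Lemma~\ref{adjacent}, an automorphism fixing every edge therefore preserves
each pair $\{d_i^+,d_i^-\}$.

\begin{lem}\label{arcs}
Every automorphism $\alpha$ agrees on all arcs with a unique $f\in M$.
\end{lem}

\begin{proof}
Call a polygon \emph{fixed} if $\alpha$ fixes all of its edges and at least
one of its diagonals. Choose a polygon $\Pi$. By Lemma~\ref{adjacent},
$\alpha(\Pi)$ is a polygon, so after composing $\alpha$ with an element of
$M$ we may assume that it fixes the edges of $\Pi$. After composing with the
reflection across $\Pi$ if necessary, we may assume that $\Pi$ is fixed. We
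show that $\alpha$ now fixes every arc.

In any polygon, $d_i^+$ crosses $d_{i+1}^+$ and is disjoint from
$d_{i+1}^-$. It follows that $\alpha$ fixes all the diagonals of a fixed
polygon. Now let $\sigma$ be a left or right half-twist about the edge $a_i$
of a fixed polygon. Both $\sigma$ and $\sigma^{-1}$ take $a_{i-1}$ and
$a_{i+1}$ to diagonals, and they fix the other edges. So $\alpha$ fixes the
edges of the image of this polygon under $\sigma$. It also fixes
$a_{i+1}=\sigma(\sigma^{-1}(a_{i+1}))$, which is a diagonal of the image.
Thus the image is again fixed.

In particular, if $g(\Pi)$ is fixed and $\sigma$ is a half-twist about an
edge of $\Pi$, then $g\sigma(\Pi)=(g\sigma g^{-1})(g(\Pi))$ is fixed. By
induction on word length, $g(\Pi)$ is fixed for all $g\in M^+$. Every arc is
an edge of one of these polygons, so $\alpha$ fixes every arc.

For uniqueness, suppose that $f\in M$ fixes every arc. Then it fixes the
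edges and vertices of $\Pi$, so it has a representative that is the identity
on the circle they form. It preserves each hemisphere, as it fixes $d_1^+$.
By the Alexander trick, $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(a) Restrict the commensuration to an isomorphism $\Phi:\Ga\to\De$ between
finite index subgroups of $P$. Take $\alpha$ from Lemma~\ref{induce} and $f$
from Lemma~\ref{arcs}. For $g\in\Ga$, the mapping classes $fg$ and
$\Phi(g)f$ agree on all arcs. By uniqueness in Lemma~\ref{arcs},
$\Phi(g)=fgf^{-1}$.

(b) Suppose that $f$ centralizes a finite index subgroup $\Ga$, which we may
take inside $P$. Then $\Ga_{f(c)}=f\Ga_cf^{-1}=\Ga_c$ for every curve $c$.
So $f$ fixes every curve by \eqref{stab}, and $f=1$ by Lemma~\ref{arcs}.
\end{proof}

\section{Generalities}

Lemma~\ref{extend} and Proposition~\ref{iso} use no topology. They hold for
any finitely generated group $M$ that satisfies the two conclusions of
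Theorem~\ref{rigid}. They also hold with $\Z^r$ in place of $\Z$: in
\eqref{action}, take $t\in\Q^r$, $u\in\GL_r(\Q)$ and $\phi\in V^r$. This
gives
\[ \Comm(M\times\Z^r)\cong(M\times\GL_r(\Q))\ltimes V^r, \]
where $\dim V$ is the supremum of the first Betti numbers of the finite
index subgroups of $M$. For such groups we recover the general formula at
the end of \cite{lm}, with the action of each factor given explicitly.

\end{document}
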